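\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\holo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\lcv}{\,d\mathrm{lcv}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\wf}{\widetilde f}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{subsection}
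\allowdisplaybreaks

\begin{document}

\title[Extension from lc centres of higher codimension]
{Optimal extension from log-canonical centres of any codimension
and counterexamples to the conjectured estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25 (primary), 32Q15, 32A36 (secondary)}

\begin{abstract}
The $L^2$ extension theorem of Chan and Choi for the $1$-lc-measure is
generalised to the union of the log-canonical centres of any codimension
$\sigma$, with an optimal constant. For $\sigma\ge2$, the theorem puts a
curvature condition on the separate branches of the divisor, and it yields an
estimate with a weight that decays exponentially in $|\psi|$. The second half
of the paper shows that neither feature can be avoided. Under the original
curvature assumption, no weight admits a universal estimate. Under the
stronger assumption, a non-increasing weight admits one if and only if it
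decays exponentially. In particular, Chan's conjecture on extension with
lc-measures is false for every $\sigma\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CC}, Chan and Choi attach to a singular metric a sequence of
\emph{lc-measures}, one for each codimension $\sigma$ of log-canonical (lc)
centres. They prove an Ohsawa--Takegoshi type theorem for $\sigma=1$ and leave
the case $\sigma\ge2$ open. That case is the subject of this paper.

The first main result is an \emph{extension theorem with optimal constant for
every $\sigma$} (Theorem \ref{thm:main}). It extends a section from all the lc
centres of codimension $\sigma$ at once, and for $\sigma=1$ it contains
\cite[Thm.~1.4.5]{CC}.

The second is a \emph{disproof of the estimate that was expected for
$\sigma\ge2$}, namely \cite[Conj.~1.1.3]{Chan1}. There are two independent
obstructions, one from the curvature assumption (Theorem \ref{thm:curv}) and
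one from the weight (Theorem \ref{thm:weight}). Both occur on projective
manifolds with smooth metrics.

\subsection{Background}

For $\sigma=1$ the theory that began with \cite{OT} is in good shape.
Demailly \cite{Dem16} treats subvarieties defined by jumps of multiplier ideal
sheaves. Optimal constants are due to B{\l}ocki \cite{Blocki} and Guan--Zhou
\cite{GZ}, and to Zhou--Zhu \cite{ZZ1,ZZ2} on weakly pseudoconvex K\"ahler
manifolds. No novelty is claimed here for $\sigma=1$.

For $\sigma\ge2$, sections on the whole divisor extend by \cite{CDM}, but
without an estimate. Berndtsson's computation on the bidisc
\cite[Example 2.3.2]{CC} suggested an estimate in terms of lc-measures. Chan
\cite{Chan1} made this into a conjecture and proved it with a normalisation
that depends on the metric. The estimates of Cao and P\u aun \cite{CP} also
have constants depending on the metric. The recent note \cite{Chan3} proves
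qualitative extension from the lc centres of a given codimension and asks for
an estimate. The original motivation was the dlt extension conjecture of
\cite{DHP}. That conjecture has since been addressed by other methods
\cite{CP26,Kah} and is not discussed here.

The closest earlier result is that of Chi \cite[Thm.~3]{Chi}, for manifolds
projective over a Stein space. He extends from unions of strata of a divisor
under curvature conditions on its components, by feeding a ``tie-breaking''
weight into the method of \cite{GZ}. The same strategy is followed below, and
for a single complete intersection his estimate is of the same type as
\eqref{eq:main}. For several strata, his curvature condition grows with their
number, and his norm on each stratum involves negative powers of the equations
of the others. The new ingredient here is the function \eqref{eq:s}. It
removes the dependence on the number of strata, reduces those powers to a
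logarithmic factor, keeps the extension in the adjoint ideal sheaf, and gives
the optimal constant. On the other hand, Chi allows arbitrary singular metrics
and strata of mixed codimensions.

\subsection{Notation}

A metric on a line bundle is written $e^{-\vphi}$, and $\vphi$ is called its
potential. The multiplier ideal sheaf of $\vphi$ is $\I(\vphi)$. For an
$(n,0)$-form $F$, the measure $|F|^2$ is normalised so that
$|dz_1\wedge\dots\wedge dz_n|^2$ is the Lebesgue measure $d\lambda$. The unit
disc is $\Delta$.

The regularised maximum \cite[Ch.~I, Lemma 5.18]{DemBook} is denoted by
$M_\eta$. It is smooth, convex and non-decreasing, it commutes with adding the
same number to all variables, and $\max\le M_\eta\le\max+\eta$. A variable
lying more than $2\eta$ below the maximum can be omitted, and $M_\eta(x)=x$ in
one variable.

\subsection{Basic setup}\label{sec:setup}

Let $(X,\omega)$ be a weakly pseudoconvex K\"ahler manifold of dimension $n$,
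for instance a compact one. Let $E$ be a simple normal crossing (snc) divisor,
$\vphi$ a plurisubharmonic (psh) potential on a line bundle $L$, and
$\psi\le0$ a function. Assume that, in local coordinates with
$E\subset\{z_1\cdots z_n=0\}$,
\begin{equation}\label{eq:local}
 \vphi=\sum_i a_i\log|z_i|^2+\text{smooth},\qquad
 \psi=\sum_i\nu_i\log|z_i|^2+\text{smooth},
\end{equation}
where $a_i,\nu_i\ge0$ and all the poles lie in $E$. Let $S$ be the union of the
components of $E$ on which $\nu_i>0$ and $a_i$ is a positive integer. This is
the situation to which \cite[\S2.1]{CC} reduces the problem by a
log-resolution, with $\vphi=\vphi_L+m_1\psi$.

A \emph{$\sigma$-lc centre} is a component of an intersection of $\sigma$
components of $S$. Their union is denoted by $\lc^\sigma$. Write
$S=\bigcup_{i\in\Sigma}\{z_i=0\}$ locally and put
\[
 m_\Pi:=\prod_i z_i^{\lfloor a_i\rfloor}\Big/\prod_{i\in\Pi}z_i
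 \qquad(\Pi\subset\Sigma).
\]
Let $\J_k$ be the ideal sheaf generated by the $m_\Pi$ with $|\Pi|\le k$.
These are the adjoint ideal sheaves of \cite{Chan2}. They increase from
$\J_0=\I(\vphi)$ to $\I(\vphi)\otimes\holo(S)$. The quotient
$\J_\sigma/\J_{\sigma-1}$ is a direct sum of line bundles, one on each
$\sigma$-lc centre. An \emph{extension} of
\[
 f\in H^0(X,K_X\otimes L\otimes\J_\sigma/\J_{\sigma-1})
\]
is a section $F\in H^0(X,K_X\otimes L\otimes\J_\sigma)$ whose class is $f$.

\begin{definition}
Near a general point of a centre $Z=\{z_1=\dots=z_\sigma=0\}$, choose a
holomorphic lifting $F$ of $f$ and write
$|F|^2e^{-\vphi}=\rho\,d\lambda/|z_1\cdots z_\sigma|^2$. The
\emph{$\sigma$-lc-measure} of $f$ is
\[
 |f|^2\lcv^\sigma:=
 \frac{\pi^\sigma}{(\sigma-1)!\,\nu_1\cdots\nu_\sigma}\;
 \rho|_Z\;d\lambda(z_{\sigma+1},\dots,z_n).
\]
\end{definition}

By \cite[Prop.~2.2.1]{CC} and the remarks after it, this agrees with the
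original definition. It does not change when a constant is added to $\psi$ and
$\vphi$ is kept fixed.

\subsection{The extension theorem}

Fix $\sigma\ge1$ and assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\psi=\psi_1+\dots+\psi_N$ with $N\ge\sigma$, where each
$\psi_j\le0$ has the same local form as $\psi$. Each component of $S$ is a pole
of exactly one $\psi_j$, and this $j$ is called its \emph{colour}. Any $\sigma$
components of $S$ with a common point have different colours.
\item\label{A2} The number $\eps>0$ satisfies
$\I(\vphi-\eps\psi)=\I(\vphi)\otimes\holo(S)$.
\end{enumerate}
On a compact manifold, \ref{A2} holds for all small $\eps$. In the notation of
\cite{CC}, it holds for $\eps\le m_1-m_0$. Put $t_j:=-\psi_j$ and
\begin{equation}\label{eq:s}
 s:=\min_{\substack{K\subset\{1,\dots,N\}\\ |K|<\sigma}}\;
 \frac1{\sigma-|K|}\sum_{j\notin K}t_j,
 \qquad W:=e^{\eps\psi+\sigma\eps s}\le1 .
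\end{equation}
On a $\sigma$-lc centre $Z$, let $r$ be the sum of the $t_j$ over the colours
$j$ that do not occur among the $\sigma$ components containing $Z$. Finally,
let
\[
 \Lambda_\sigma(x):=\sum_{k=0}^{\sigma-1}\binom{\sigma-1}{k}\frac{x^k}{k!},
\]
which is a Laguerre polynomial evaluated at $-x$.

\begin{thm}\label{thm:main}
Assume \ref{A1} and \ref{A2}. Suppose that there is $\delta>0$ such that
\begin{equation}\label{eq:curv}
 \vphi-\eps\psi+\frac{\sigma\eps+\beta}{\sigma-|K|}\sum_{j\notin K}\psi_j
 \quad\text{is psh whenever } |K|<\sigma \text{ and } 0\le\beta\le\delta .
\end{equation}
Let $c\colon[0,\infty)\to(0,\infty)$ be smooth, non-increasing and integrable.
Then every $f\in H^0(X,K_X\otimes L\otimes\J_\sigma/\J_{\sigma-1})$ has an
extension $F$ with
\begin{equation}\label{eq:main}
 \int_X|F|^2e^{-\vphi}\,W\,c(s)\le
 \frac{\sigma!}{\eps^{\sigma-1}}\Big(\frac{c(0)}\delta+\int_0^\infty c\Big)
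 \int_{\lc^\sigma}\Lambda_\sigma(\eps r)\,|f|^2\lcv^\sigma ,
\end{equation}
provided that the right-hand side is finite, as it always is for compact $X$.
The constant is optimal for every $\sigma$, $\eps$, $\delta$ and $c$.
\end{thm}

If $N=\sigma$, then $s=\min_jt_j$ and $r=0$, so the last integral is the plain
lc-measure. For $N>\sigma$, the factor $\Lambda_\sigma(\eps r)$ cannot in
general be deleted (Example \ref{eg:triangle}).

\begin{remark}
For $\sigma=N=1$ one has $s=|\psi|$, $W=1$ and $\Lambda_1=1$. The number $\eps$
cancels, \ref{A2} is not used, and \eqref{eq:curv} is the assumption of
\cite{CC} that $\vphi+\beta\psi$ is psh for $0\le\beta\le\delta$. Let $\psi$ be
normalised as in \cite[Thm.~1.4.5]{CC}, and put $a=\inf|\psi|$ and
$b=\log(\ell a)>1$. Apply the theorem to $\psi+a$, with
$1/c(s)=(s+a)\big(\log^2(\ell(s+a))+1\big)$. This gives the estimate of
\cite{CC} with the constant
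$\arctan\frac1b+\frac{b-1}{(b+1)(b^2+1)}<1$.
\end{remark}

Condition \eqref{eq:curv} follows from the simpler condition
\begin{equation}\label{eq:box}
 \vphi+\sum_j\beta_j\psi_j\quad\text{is psh whenever }
 -\eps\le\beta_j\le(\sigma-1)\eps+\delta\ \text{ for all } j .
\end{equation}

\begin{cor}\label{cor:exp}
Assume \ref{A1}, \ref{A2} and \eqref{eq:box}, and put
$C_0:=(\sigma-1)!\,\eps^{-\sigma}(1+\sigma\eps/\delta)$. Then $f$ has an
extension $F$ with
\[
 \int_X|F|^2e^{-\vphi-\eps|\psi|}\le C_0\min\Big\{
 \int_{\lc^\sigma}\Lambda_\sigma(\eps r)|f|^2\lcv^\sigma,\
 \binom N\sigma\int_{\lc^\sigma}|f|^2\lcv^\sigma\Big\},
\]
provided that the right-hand side is finite.
\end{cor}

\begin{remark}
Let $\psi_j=\log|s_j|^2_{h_j}$, where the $s_j$ define the components of $S$,
and let $\vphi-\sum\log|s_j|^2$ be smooth. If the metrics $h_j$ are
semi-positive, then the assumption of \cite{CC} already implies \eqref{eq:box}
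for small $\eps$ and a smaller $\delta$.
\end{remark}

\begin{remark}
Suppose that $X$ is compact, that components of the same colour are disjoint,
and that $\sigma$ is the largest codimension of an lc centre. Any section $f$
of $K_X\otimes L\otimes\J_\sigma/\J_0$ on the whole of $S$ is then the class of
a sum $F_\sigma+\dots+F_1$. Here $F_k$ is the extension of
$f-F_\sigma-\dots-F_{k+1}$ from $\lc^k$ given by the corollary. This is a
global form of Berndtsson's estimate.
\end{remark}

\subsection{The conjectured estimate}

Let $X$ be compact, and assume only that $\vphi+\beta\psi$ is psh for
$0\le\beta\le\delta$. Take $\sigma$ to be the largest codimension of an lc
centre. In this case, \cite[Conj.~1.1.3]{Chan1} asserts the existence of a
number $b$, independent of $\vphi$ and $\psi$, with the following property. If
$\log|\ell\psi|\ge b$, then the class $f$ of any global section has an
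extension $F$ with
\begin{equation}\label{eq:conj}
 \int_X\frac{|F|^2e^{-\vphi}}{|\psi|^\sigma(\log|\ell\psi|)^2}
 \le\int_{\lc^\sigma}|f|^2\lcv^\sigma .
\end{equation}
Whatever $\ell$ and the additive normalisation of $\psi$ may be, this is a
special case of an estimate
\begin{equation}\label{eq:univ}
 \int_X|F|^2e^{-\vphi}\,c(|\psi|)\le C\int_{\lc^\sigma}|f|^2\lcv^\sigma
\end{equation}
with $c\colon[0,\infty)\to(0,\infty)$ continuous and $C$ independent of the
metrics.

\begin{thm}\label{thm:curv}
For every $\sigma\ge2$ there are a projective manifold $X$ of dimension
$\sigma$, a line bundle $L$, a function $\psi$, the class $f$ of a global
section, and potentials $\vphi_R$ for $R>1$, with the following properties.
\begin{enumerate}
\item The potential $\vphi_R-\psi$ is smooth, and $\vphi_R+\beta\psi$ is psh
for $|\beta|\le1$.
\item The integral $\int|f|^2\lcv^\sigma$ does not depend on $R$.
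\item For every continuous $c>0$ there is $C_c>0$ such that all extensions $F$
satisfy $\int_X|F|^2e^{-\vphi_R}c(|\psi|)\ge C_c\log R$.
\end{enumerate}
\end{thm}

Some condition on the separate branches is thus needed. Even then, the weight
in \eqref{eq:conj} cannot be reached.

\begin{thm}\label{thm:weight}
Let $\sigma\ge2$ and $\delta>0$, and let $c>0$ be continuous and
non-increasing. Consider all data that satisfy \ref{A1}, \ref{A2} and
\eqref{eq:box} with $N=\sigma$ and $\eps=1$. The following are equivalent.
\begin{enumerate}
\item There is $C=C(\sigma,\delta,c)$ such that every $f$ of finite lc-measure
has an extension satisfying \eqref{eq:univ}.
\item $c(x)=O(e^{-\lambda x})$ for some $\lambda>0$.
\end{enumerate}
If \textup{(2)} fails, then \textup{(1)} already fails on
$X=(\PP^1)^{\sigma+1}$ with $\vphi-\psi$ smooth.
\end{thm}

Either theorem disproves the conjecture. In contrast, for $\sigma=1$ every
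integrable $c$ is admissible.

\subsection{Further questions}

Two points are not settled here.
\begin{enumerate}
\item Can the factor $\binom N\sigma$ in Corollary \ref{cor:exp} be replaced by
a constant that depends only on $\sigma$? By Example \ref{eg:triangle}, it
cannot be replaced by $1$.
\item The divisors used for Theorem \ref{thm:weight} have many components. Does
an estimate with the weight of \eqref{eq:conj} hold when $\sigma=2$,
\eqref{eq:box} holds, and $S$ has only two components?
\end{enumerate}

\section{Computation near the lc centres}

Assume \ref{A1} and \ref{A2}. Work on a small polydisc on which $|z_i|<1$, and
write $x_i=-\log|z_i|^2$, $\theta_i=\arg z_i$ and $t=|\psi|=\sum t_j$. Up to a
factor bounded above and below,
\begin{equation}\label{eq:density}
 |m_\Pi|^2e^{-\vphi}d\lambda\ \text{ equals }\
 \exp\Big(-\sum_{i\notin\Pi}\kappa_ix_i\Big)\,dx\,d\theta,
 \qquad \kappa_i:=1+\lfloor a_i\rfloor-a_i>0 .
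\end{equation}

\subsection{The ideal of the modified weight}

For any set $I$ of $\sigma$ colours and any $j\in I$, one has
\begin{equation}\label{eq:ineq}
 \min_{k\in I}t_k\le s\le t_j+\sum_{k\notin I}t_k,\qquad
 t-\sigma s\ge\max(0,\,t_j-s).
\end{equation}
The first inequality holds because at least $\sigma-|K|$ elements of $I$ lie
outside $K$. The others come from $K=I\setminus\{j\}$, $K=\emptyset$ and, if
$\sigma\ge2$, $K=\{j\}$. For $\sigma=1$ they are trivial.

\begin{lemma}\label{lem:ideal}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Pi\subset\Sigma$, $|\Pi|<\sigma$ and $\kappa>0$, then
$W\exp(-\kappa\sum_{i\notin\Pi}x_i)$ is integrable for $dx\,d\theta$.
\item A holomorphic germ $g$ lies in $\J_{\sigma-1}$ if and only if
$|g|^2We^{-\vphi}$ is locally integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking for $K$ the set of colours of $\Pi$ gives
$s\le C(1+\sum_{i\notin\Pi}x_i)$. Moreover,
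$t\ge\sum_{i\in\Pi}\nu_ix_i-C$, and $W\le e^{-\lambda(t-\sigma s)}$ for
$0<\lambda\le\eps$. Choose $\lambda$ with $\lambda\sigma C\le\kappa/2$. The
integrand then decays exponentially in every $x_i$.

(b) One implication follows from (a) and \eqref{eq:density}. For $\sigma=1$ the
other is trivial, since $W=1$.

In general, let $|g|^2We^{-\vphi}$ be integrable. Since $W\ge e^{\eps\psi}$,
assumption \ref{A2} shows that each monomial of $g$ is some $m_\Pi$ times a
monomial in the $z_i$ with $i\notin\Pi$. The weight is comparable to a
torus-invariant one, so each such monomial is square integrable.

Suppose that $\Pi$ contains a set $\Pi'$ of $\sigma$ elements. Consider the
tube on which $\nu_ix_i=T+O(1)$ for $i\in\Pi'$, where $T$ ranges over a
half-line, while the other $x_i$ stay in a bounded interval. On this tube
$t=\sigma T+O(1)$. The colours of $\Pi'$ are distinct, so $s\ge T-O(1)$ by
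\eqref{eq:ineq}. Hence $W$ is bounded below there, and so is the density of the
monomial with respect to $dx\,d\theta$. The tube has infinite volume, which is
a contradiction. Therefore $|\Pi|<\sigma$.
\end{proof}

\subsection{Integrals over the level sets of $s$}

Choose local holomorphic liftings $f_\gamma$ of $f$ and a partition of unity
$\chi_\gamma$, and put $\wf=\sum\chi_\gamma f_\gamma$. Locally, both
$\wf-f_\gamma$ and $\dbar\wf$ are combinations of sections of $\J_{\sigma-1}$
with smooth coefficients.

\begin{prop}\label{prop:shell}
Let $\vartheta\ge0$ on $\R$ and $\chi\ge0$ on $X$ be continuous with compact
support. Then $\int_X\chi\,\vartheta(s-T)\,|\wf|^2We^{-\vphi}$ is bounded
uniformly in $T$. As $T\to\infty$, it tends to
\[
 \Big(\int_\R\vartheta\Big)\frac{\sigma!}{\eps^{\sigma-1}}
 \int_{\lc^\sigma}\chi\,\Lambda_\sigma(\eps r)\,|f|^2\lcv^\sigma<\infty .
\]
\end{prop}

\begin{proof}
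The claim is local, so write $\wf=\sum_{|\Pi|\le\sigma}h_\Pi m_\Pi\,dz$ with
$h_\Pi$ smooth. If $|\Pi\cap\Pi'|<\sigma$, then
$|m_\Pi m_{\Pi'}|We^{-\vphi}$ is integrable by Lemma \ref{lem:ideal}(a). These
terms are bounded in $T$ and tend to $0$. It remains to treat
$|h_\Pi m_\Pi|^2$ with $|\Pi|=\sigma$.

Renumber so that $\Pi=\{1,\dots,\sigma\}$ and $\{z_j=0\}$ has colour $j$ for
$j\le\sigma$. Put $z'=(z_{\sigma+1},\dots,z_n)$ and
$Z=\{z_1=\dots=z_\sigma=0\}$. For $j\le\sigma$, replace $x_j$ by the variable
\[
 v_j:=\nu_jx_j+(t_j-\nu_jx_j)|_Z(z')-T .
\]
Then $t_j=T+v_j$ for $j\le\sigma$, and $\sum_{k>\sigma}t_k=r(z')$, both up to
$O(|z_1|+\dots+|z_\sigma|)$.

On the support of $\vartheta(s-T)$, the inequalities \eqref{eq:ineq} give
\[
 v_j\ge-r-C,\qquad W\le C\exp\big(-\eps\max(0,v_1,\dots,v_\sigma)\big).
\]
The integral of this bound over $v$ is $O((1+r)^\sigma)$. Since $r$ has only
logarithmic poles, this is integrable against
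$\prod_{i>\sigma}|z_i|^{2\kappa_i-2}d\lambda(z')$. So the integrals are
uniformly bounded, and dominated convergence applies.

Fix $(v,z')$ and let $T\to\infty$. The terms of \eqref{eq:s} with
$K\not\subset\{1,\dots,\sigma\}$ exceed $T$ by an amount tending to $\infty$.
Hence
\[
 s-T\longrightarrow s_\infty(v):=
 \min_{\emptyset\ne A\subset\{1,\dots,\sigma\}}
 \frac1{|A|}\Big(r+\sum_{j\in A}v_j\Big).
\]
The limit of the integral is therefore
$\int_Z\chi\,(\sigma-1)!\,V(r)\,|f|^2\lcv^\sigma$, where
\[
 V(r):=\int_{\R^\sigma}\vartheta(s_\infty)
 \exp\Big(-\eps\Big(r+\sum_jv_j-\sigma s_\infty\Big)\Big)dv .
\]

By continuity it suffices to compute $V(r)$ for $r>0$. In that case $s_\infty$
is the solution of $\sum_j\max(0,s_\infty-v_j)=r$. Consider the region where
$v_j<s_\infty$ exactly for $j\in A$, and let $k=|A|\ge1$. Use as coordinates
$s_\infty$, the numbers $v_j-s_\infty\ge0$ for $j\notin A$, and $k-1$ of the
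numbers $s_\infty-v_j$ for $j\in A$. The latter range over a simplex of volume
$r^{k-1}/(k-1)!$. The Jacobian is $k$, and the exponent is
$-\eps\sum_{j\notin A}(v_j-s_\infty)$. Thus
\[
 V(r)=\Big(\int\vartheta\Big)\sum_{k=1}^\sigma\binom\sigma k
 \frac{k\,r^{k-1}}{(k-1)!\,\eps^{\sigma-k}}
 =\Big(\int\vartheta\Big)\frac{\sigma}{\eps^{\sigma-1}}\,
 \Lambda_\sigma(\eps r).\qedhere
\]
\end{proof}

\section{Extension with estimates with respect to $\sigma$-lc-measures}

\subsection{Setup for the extension theorem}

Let $\Omega\Subset X$ be a sublevel set of a smooth psh exhaustion function.
Then $\Omega\setminus E$ carries a complete K\"ahler metric
\cite[Th.~1.5]{Dem82}. For $0<\eta<1$, put
\[
 g:=M_\eta\Big(\frac{\sum_{j\notin K}\psi_j}{\sigma-|K|}\ ;\ |K|<\sigma\Big)
 -2\eta,\qquad s_\eta:=-g,\qquad \Phi:=\vphi-\eps\psi+\sigma\eps g .
\]
The function $g$ is smooth wherever $s<\infty$. One has
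\begin{equation}\label{eq:compare}
 s+\eta\le s_\eta\le s+2\eta,\qquad
 We^{-\vphi}\le e^{-\Phi}\le e^{2\sigma\eps\eta}\,We^{-\vphi}.
\end{equation}
In particular, $\I(\Phi)=\J_{\sigma-1}$ by Lemma \ref{lem:ideal}. Because
$M_\eta$ commutes with translations, $\Phi+\beta g$ is a convex non-decreasing
function of the potentials in \eqref{eq:curv}. So $\Phi+\beta g$ is psh for
$0\le\beta\le\delta$.

\subsection{The twisted $L^2$ estimate}

The following existence theorem is \cite[Prop.~3.12]{Dem16}.

\begin{prop}\label{prop:dem}
Let $Y$ be an $n$-dimensional manifold that admits a complete K\"ahler metric,
and let $\omega$ be any K\"ahler metric on $Y$. Let $\Psi$ be a smooth
potential on $L$, and let $\tau,\mu$ be smooth bounded positive functions with
\[
 B:=\tau\,\ddb\Psi-\ddb\tau-\mu^{-1}i\partial\tau\wedge\dbar\tau\ge0 .
\]
Let $B$ act on $(n,1)$-forms as the curvature operator $[B,\Lambda_\omega]$.
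For every $\lambda>0$ and every $\dbar$-closed $L$-valued $(n,1)$-form $v$ in
$L^2$, there are $u$ and $w$ with $\dbar u+w=v$ and
\[
 \int_Y\frac{|u|^2e^{-\Psi}}{\tau+\mu}+\frac1\lambda\int_Y|w|^2e^{-\Psi}
 \le\int_Y\langle(B+\lambda)^{-1}v,v\rangle\, e^{-\Psi}.
\]
\end{prop}

The auxiliary functions are those of \cite{GZ}. For $x>0$, put
\[
 P(x):=\frac{c(0)}\delta+\int_0^xc,\qquad
 Q(x):=\frac{c(0)}{\delta^2}+\int_0^xP,\qquad
 \tau:=\frac QP,\qquad \mu:=\frac{\tau'P}{c}.
\]
The function $P^2-Qc$ vanishes at $0$ and has derivative $Pc-Qc'>0$. Hence
$\tau'=1-Qc/P^2>0$, so that $\mu>0$ and $\tau\ge1/\delta$. With $\nu:=-\log P$,
direct differentiation gives
\begin{equation}\label{eq:ode}
 \tau\nu'-\tau'=-1,\qquad \tau\nu''-\tau''=\frac{\tau'^2}\mu,\qquad
 \tau+\mu=\frac Pc .
\end{equation}

Let $\theta$ be a smooth non-decreasing function equal to $0$ on $(-\infty,0]$
and to $1$ on $[1,\infty)$. For $T>1$, put
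\[
 \theta_T:=\theta(s_\eta-T),\qquad
 h:=\int_0^{s_\eta}\big(1-\theta(x-T)\big)\,dx\le\min(s_\eta,\,T+1).
\]
Use the functions $\tau(h)$ and $\mu(h)$ and the potential $\Psi=\Phi+\nu(h)$
on $\Omega\setminus E$. By \eqref{eq:ode},
\[
 B=\tau\,\ddb\Phi-\ddb h
 =\tau\,\ddb\Phi+(1-\theta_T)\,\ddb g
 +\theta'(s_\eta-T)\,i\partial s_\eta\wedge\dbar s_\eta .
\]
Since $0\le(1-\theta_T)/\tau\le\delta$, the first two terms have a
semi-positive sum. Therefore
\begin{equation}\label{eq:B}
 B\ge\theta'(s_\eta-T)\,i\partial s_\eta\wedge\dbar s_\eta .
\end{equation}

\subsection{Proof of the extension theorem}

\begin{proof}[Proof of the estimate \eqref{eq:main}]
The form
\[
 v:=\dbar(\theta_T\wf)=\theta'(s_\eta-T)\,\dbar s_\eta\wedge\wf
 +\theta_T\,\dbar\wf
\]
is smooth on $X$. It lies in $L^2(\Omega,e^{-\Phi})$ by Proposition
\ref{prop:shell} and Lemma \ref{lem:ideal}. Put
\[
 A_T:=\int_\Omega\theta'(s_\eta-T)|\wf|^2e^{-\Phi},\qquad
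 D_T:=\int_\Omega\theta_T^2\,|\dbar\wf|^2e^{-\Phi},\qquad
 \lambda:=\sqrt{D_T}+\frac1T .
\]
Dominated convergence gives $D_T\to0$. Hence $\lambda\to0$ and
$D_T/\lambda\to0$. By \eqref{eq:B} and the triangle inequality, Proposition
\ref{prop:dem} provides $u_T$ and $w_T$ with $\dbar u_T+w_T=v$ and
\begin{equation}\label{eq:sol}
 \int_\Omega|u_T|^2e^{-\Phi}c(h)+\frac1\lambda\int_\Omega|w_T|^2e^{-\Phi}P(h)
 \le P(\infty)\Big(\sqrt{A_T}+\sqrt{D_T/\lambda}\Big)^2 .
\end{equation}
The weights on the left are locally bounded below. So $u_T$ and $w_T$ are
locally $L^2$, and the equation holds across $E$ by \cite[Lemme 6.9]{Dem82}.

Let $\mathcal N$ denote the right-hand side of \eqref{eq:main}. Apply
Proposition \ref{prop:shell} with
$\vartheta(x)=\max_{0\le y\le2\eta}\theta'(x+y)$. Together with
\eqref{eq:compare}, this gives
\[
 \limsup_{T\to\infty}P(\infty)A_T\le C_\eta\,\mathcal N,\qquad
 C_\eta:=e^{2\sigma\eps\eta}\int\vartheta\ \xrightarrow{\ \eta\to0\ }\ 1 .
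\]
It follows from \eqref{eq:sol} that $w_T\to0$ in $L^2(\Omega,e^{-\Phi})$.

By the same proposition, the integrals of $|\wf|^2e^{-\Phi}$ over
$\Omega\cap\{k\le s_\eta\le k+1\}$ are bounded uniformly in $k$. Since
$\sum_kc(k)<\infty$, the section $\theta_T\wf$ tends to $0$ in
$\mathcal H:=L^2(\Omega,e^{-\Phi}c(s_\eta))$. Moreover, $c(h)\ge c(s_\eta)$. A
subsequence of $F_T:=\theta_T\wf-u_T$ therefore converges weakly in
$\mathcal H$ to a section $F_{\eta,\Omega}$ of squared norm at most
$C_\eta\mathcal N$.

To see that this section extends $f$, take a small ball $V\Subset\Omega$ on
which a lifting $f_\gamma$ is defined. Since $\dbar F_T=w_T$, H\"ormander's
theorem gives $b_T$ with $\dbar b_T=w_T$ and $b_T\to0$ in $L^2(V,e^{-\Phi})$.
The section $H_T:=F_T-b_T$ is holomorphic, and
\[
 H_T-f_\gamma=(\theta_T-1)\wf+(\wf-f_\gamma)-u_T-b_T
\]
is locally in $L^2(e^{-\Phi})$. Thus $H_T\equiv f_\gamma$ modulo
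$\J_{\sigma-1}$.

The weight of $\mathcal H$ is bounded below on compact subsets of
$V\setminus E$. So the $H_T$ are locally bounded there, and also near $E$ by
Cauchy's formula on tori. Along the chosen subsequence, they converge locally
uniformly to $F_{\eta,\Omega}$. The sections of a coherent ideal sheaf are
closed under such limits. Hence $F_{\eta,\Omega}$ is an extension of $f$ on
$\Omega$.

Finally, let $\eta\to0$ and $\Omega\uparrow X$. The same normal family
argument and Fatou's lemma give an extension on $X$ that satisfies
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
For $c(s)=e^{-\sigma\eps s}$ one has $Wc(s)=e^{-\eps|\psi|}$. This gives the
first bound.

For the second, write $f=\sum_If_I$, where $I$ runs over the sets of $\sigma$
colours and $f_I$ is the part of $f$ on the centres with those colours. The
subfamily $(\psi_j)_{j\in I}$ satisfies \ref{A1}, \ref{A2} and \eqref{eq:box}
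for the corresponding part of $S$. Its adjoint ideal sheaves are contained in
the $\J_k$, and it gives $f_I$ the same lc-measure. For this subfamily $r=0$.
As $e^{\eps\psi}\le\exp(\eps\sum_{j\in I}\psi_j)$, the first bound yields an
extension $F_I$ of $f_I$ with
\[
 \int_X|F_I|^2e^{-\vphi-\eps|\psi|}\le C_0\int|f_I|^2\lcv^\sigma .
\]
Put $F=\sum_IF_I$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Illustration}

The first example completes the proof of Theorem \ref{thm:main}.

\begin{example}[Optimality of the constant]
The theorem is invariant under replacing $(\psi_j,\eps,\delta,c)$ by
$(a\psi_j,\eps/a,\delta/a,c(\cdot/a))$, so one may assume $\eps\le1$. On
$X=\C^\sigma$, put
\[
 p:=M_\eta(0,\log|z_1|^2,\dots,\log|z_\sigma|^2),\quad
 \psi_j:=\log|z_j|^2-p,\quad
 \vphi:=\log|z_1\cdots z_\sigma|^2+\delta p .
\]
In \eqref{eq:curv}, the coefficient of $p$ is $\delta-\beta$, and that of each
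$\log|z_j|^2$ is at least $1-\eps$. So all the assumptions hold. The class $f$
of $dz$ at the origin has lc-measure $\pi^\sigma/(\sigma-1)!$. By torus
invariance, $dz$ is its minimal extension.

Let $\eta\to0$ and put $m=\min_jx_j$. Then $p\to\max(0,-m)$, $s\to\max(0,m)$
and $W\to\exp(-\eps\sum_j(x_j-m))$. By Fatou's lemma, the lower limit of the
left-hand side of \eqref{eq:main} is at least
\[
 \frac{\pi^\sigma\sigma}{\eps^{\sigma-1}}
 \int_\R e^{-\delta\max(0,-m)}\,c(\max(0,m))\,dm
 =\frac{\pi^\sigma\sigma}{\eps^{\sigma-1}}
 \Big(\frac{c(0)}\delta+\int_0^\infty c\Big).
\]
This equals the right-hand side.
\end{example}

\begin{example}[The factor $\Lambda_2$ is sharp to first order]
\label{eg:triangle}
On $\C^2$, let $\ell_1=z$, $\ell_2=w$ and $\ell_3=1-z-w$. For large $R$, put
\[
 X:=\{|\ell_1\ell_2\ell_3|<1/64,\ |\ell_j|<R\ \text{for all } j\}.
\]
The sets $U_j=X\cap\{|\ell_j|<1/4\}$ cover $X$ and have no common point. Define
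a flat line bundle $L$ by unitary frames $e_j$ on $U_j$, with $e_j=-e_k$ on
$U_j\cap U_k$ for $j\neq k$. Take
\[
 \vphi=\log|\ell_1\ell_2\ell_3|^2,\qquad \psi_j=\log|\ell_j/R|^2,\qquad
 \sigma=2,\qquad\delta=1 .
\]
At the vertex $\ell_j=\ell_k=0$, let $f$ be the class of
$d\ell_j\wedge d\ell_k\otimes e_j$, which is symmetric in $j$ and $k$. Then
$\int|f|^2\lcv^2=3\pi^2$, and $r=\log R^2$ at each vertex. Let $\eps\to0$ with
$\rho:=\eps r>0$ fixed, and consider
$\eps^2\int|F|^2e^{-\vphi-\eps|\psi|}$ for an arbitrary extension $F$.

By the mean value inequality, each bidisc $\{|\ell_j|,|\ell_k|<1/16\}$
contributes at least $\pi^2e^{-3\rho}+o(1)$.

On $U_1$, write $F=w\ell_3H\,dz\wedge dw\otimes e_1$. The function $H(0,w)$ has
residue $1$ at both $w=0$ and $w=1$. So on the region
\[
 \{2<|w|<R/2,\ |z|<1/(128|w|^2)\}\subset U_1,
\]
its Laurent expansion contains the term $2/w$. On this region
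$|\ell_3|\ge|w|/4$, and the integrand is
$|H|^2|z|^{2\eps-2}|w\ell_3|^{2\eps}e^{-3\rho}$. The region therefore
contributes at least $4\pi^2\rho\,e^{-3\rho}+o(1)$. By symmetry there are three
such regions, disjoint from each other and from the bidiscs.

The ratio of the total to $3\pi^2$ is thus asymptotically at least
\[
 e^{-3\rho}(1+4\rho)=1+\rho+O(\rho^2).
\]
Consequently, $\Lambda_2(\eps r)=1+\eps r$ cannot be replaced by $1+a\eps r$
for any $a<1$.
\end{example}

\section{Counterexamples to the conjectured estimate}

\subsection{The curvature assumption on $\psi$ alone}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
Let $Y$ be the blow-up of $\PP^1\times\PP^1$ at $(0,\infty)$ and $(\infty,0)$.
The functions $z_1$, $z_2$ and $w:=z_1z_2$ on the chart $\C^2\subset Y$ extend
to morphisms $Y\to\PP^1$. The zero divisor of $w$ is the reduced union of the
strict transforms of the two axes. Put $X:=Y\times(\PP^1)^{\sigma-2}$, with
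further coordinates $z_3,\dots,z_\sigma$, and
\[
 L:=z_1^*\holo(1)\otimes z_2^*\holo(1)\otimes w^*\holo(2)
 \otimes\bigotimes_{j\ge3}z_j^*\holo(2).
\]
On $\C^\sigma$, define
\begin{align*}
 \psi&:=\log\frac{|w|^2}{1+|w|^2}+\sum_{j\ge3}\log\frac{|z_j|^2}{1+|z_j|^2},\\
 \vphi_R&:=\psi+2\log(1+|w|^2)+2\sum_{j\ge3}\log(1+|z_j|^2)
 +\sum_{j=1}^2\log\Big(1+\frac{|z_j|^2}{R^2}\Big).
\end{align*}
Property (1) is clear. The only $\sigma$-lc centre is the origin.

The form $dz=dz_1\wedge\dots\wedge dz_\sigma$ is a global section of
$K_X\otimes L$. Indeed, its polar divisor on $Y$ is $2H_1+2H_2+E_1+E_2$, where
the $H_j$ are the strict transforms of the lines at infinity and the $E_j$ are
the exceptional curves. The frame of $L$ on the chart vanishes on
$3H_1+3H_2+E_1+E_2$. On the remaining factors, $K\otimes\holo(2)$ is trivial.
Let $f$ be the class of $dz$. Its lc-measure is $\pi^\sigma/(\sigma-1)!$, which
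gives (2).

On $\C^\sigma$, an extension of $f$ is $A\,dz$ with $A$ entire and $A(0)=1$.
The weight is torus-invariant, so the squared norm of this extension is at
least $\int e^{-\vphi_R}c(|\psi|)\,d\lambda$. Restrict this integral to
\[
 \big\{1\le|z_1|\le R,\quad \tfrac12\le|w|\le1,\quad
 \tfrac12\le|z_j|\le1\ \ (j\ge3)\big\}.
\]
On this set, $|\psi|$ and $\vphi_R-\log|z_1\cdots z_\sigma|^2$ are bounded
independently of $R$. Its measure for $d\lambda/|z_1\cdots z_\sigma|^2$ is a
constant times $\log R$. This proves (3).
\end{proof}

\begin{remark}
It is also not enough to require \eqref{eq:box} only for $\beta_j\ge0$. On
$\{\psi_1<0,\psi_2<0\}\subset\C^2$, take $\vphi=\log|z_1z_2|^2$ and
\[
 \psi_1=\log\big(|z_1|^2+R|z_1z_2|^2\big),\qquad
 \psi_2=\log\big(|z_2|^2+R|z_1z_2|^2\big).
\]
Both $e^{\psi_j}$ lie in $[\frac18,\frac12]$ on the set
$\{\frac1R\le|z_1|^2\le\frac18,\ \frac18\le R|z_1z_2|^2\le\frac14\}$. This set
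has measure $\pi^2\log2\cdot\log(R/8)$ for $e^{-\vphi}d\lambda$. So
\eqref{eq:univ} fails for every $c$, as in the proof above.
\end{remark}

\subsection{Weights that do not decay exponentially}

In Theorem \ref{thm:weight}, (2) implies (1) by Corollary \ref{cor:exp} with
$\eps=\min(1,\lambda)$. Assume from now on that (2) fails. Since $c$ is
monotone,
\begin{equation}\label{eq:slow}
 \int_0^\infty e^{\lambda x}c(x)\,dx=\infty\qquad\text{for every }\lambda>0 .
\end{equation}

The idea is to find $m+1$ monomials whose sum is bounded, independently of $m$,
on a region that separates the domain into two parts. In the outer part, the
weight forces each monomial to appear in every extension. In the inner part,
their contributions add up.

Fix $m\ge1$ and put $D:=2^m$. On $\C^{\sigma+1}$, with coordinates
$(w_1,\dots,w_\sigma,y)$, write $x_a=-\log|w_a|^2$, $\xi=\log|y|^2$ and
$t=D\sum_ax_a$. Define
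\[
 b_j:=w_1^{2^j}w_2^{2^{m-j}}y\quad(0\le j\le m),\qquad
 \Omega:=\{(w,y)\in\Delta^\sigma\times\C:\ |b_j|<1\text{ for all }j\}.
\]
This is a complete Reinhardt domain containing $\Delta^{\sigma+1}$ and the axis
$\{w=0\}$. One has $|b_j|^2=e^{\xi-\ell_j}$, where
$\ell_j:=2^jx_1+2^{m-j}x_2$. Put
\[
 G:=\kappa\,y^4\sum_{j=0}^mb_j,\qquad \kappa:=\frac1{8e^5}.
\]

\begin{lemma}
$|G|\le\frac12$ on $\Omega\cap\{1\le\xi\le2\}$.
\end{lemma}

\begin{proof}
On this set $\ell_j>1$ for all $j$. Let $j_0$ be the first index with
$2^{j_0}x_1\ge\frac12$, or $j_0=m+1$ if there is none. For $j\ge j_0$ one has
$\ell_j\ge\frac12\,2^{j-j_0}$. If $j_0>0$, then $2^{m-j_0+1}x_2>\frac12$, so
$\ell_j\ge\frac12\,2^{j_0-1-j}$ for $j<j_0$. Hence
\[
 \sum_j|b_j|\le2e\sum_{k\ge0}e^{-2^k/4}<4e .
\]
Finally, $|y^4|\le e^4$.
\end{proof}

By the lemma, $2\Re G+4\xi-6$ is at most $-1$ where $\xi=1$ and at least $1$
where $\xi=2$. The formula
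\[
 \phi:=\begin{cases}
 0&\text{if }\xi\le1,\\
 M_{1/4}(0,\ 2\Re G+4\xi-6)&\text{if }1\le\xi\le2,\\
 2\Re G+4\xi-6&\text{if }\xi\ge2
 \end{cases}
\]
therefore defines a smooth psh function on $\Omega$. On the axis,
$\phi\ge\max(0,4\xi-6)$.

\begin{prop}\label{prop:forced}
Let $c_1>0$ be non-increasing and satisfy \eqref{eq:slow}. Every holomorphic
function $F$ on $\Omega$ with $F(0,y)\equiv1$ satisfies
\[
 D^\sigma\int_\Omega\frac{|F|^2e^{-\phi}\,c_1(t)}{|w_1\cdots w_\sigma|^2}\,
 d\lambda\ \ge\ \frac{\pi^{\sigma+1}\kappa^2}{6e^2}\,c_1(\sigma)\,(m+1).
\]
\end{prop}

\begin{proof}
Assume that the integral is finite, and put $H:=Fe^{-G}$. Then $H$ is square
integrable on $\Omega\cap\{\xi>2\}$ for the torus-invariant weight
$e^{-4\xi}c_1(t)/|w_1\cdots w_\sigma|^2$. So is every monomial in its Taylor
series.

The monomials $y^4b_j$ are not square integrable for this weight. To see this,
consider the set where
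\[
 \xi>2,\qquad 2^jx_1,\ 2^{m-j}x_2\in\big(\tfrac\xi2,\tfrac\xi2+1\big),\qquad
 x_3,\dots,x_\sigma\in(0,1).
\]
The two terms of $\ell_j$ differ there by a factor of at most $2$. Thus
$\ell_{j\pm1}\ge\ell_j$, and by convexity in the index,
$\ell_i\ge\ell_j>\xi$ for all $i$. So this set lies in $\Omega$. On it,
$|b_j|^2\ge e^{-2}$ and $t\le D(\xi+\sigma)$. The squared norm of $y^4b_j$ is
therefore at least a positive multiple of
\[
 \int_2^\infty e^{\xi}\,c_1\big(D(\xi+\sigma)\big)\,d\xi=\infty .
\]
Hence $y^4b_j$ does not occur in $H$.

Let $\alpha_j=(2^j,2^{m-j},0,\dots,0)$. No $\alpha_i$ with $i\ne j$ is
componentwise $\le\alpha_j$. Expand $F=He^G$ in powers of $w$, with
coefficients that are functions of $y$. The coefficient of $w^{\alpha_j}$ is
\[
 F_{\alpha_j}(y)=H_{\alpha_j}(y)+\kappa y^5H(0,y)=H_{\alpha_j}(y)+\kappa y^5 .
\]
So $y^4b_j=w^{\alpha_j}y^5$ occurs in $F$ with coefficient $\kappa$, for every
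$j$.

Now integrate over $\{0<x_a<1/D\text{ for all }a,\ |y|<1\}$. On this set
$\phi=0$, $t\le\sigma$ and $|w^{\alpha_j}|^2\ge e^{-2}$, and distinct monomials
are orthogonal. Each of the $m+1$ monomials contributes at least
$\kappa^2e^{-2}c_1(\sigma)\,(\pi/D)^\sigma\,\pi/6$.
\end{proof}

It remains to transfer this to a compact manifold, and to replace
$\log|w_a|^{2D}$ by the logarithm of a reduced equation.

\begin{lemma}\label{lem:compact}
For every compact $\Gamma\subset\Omega$, there are an integer $p\ge2$ and a
smooth psh potential $\Phi$ on $\holo(p,\dots,p)$ over $(\PP^1)^{\sigma+1}$
such that $\Phi=\phi$ on $\Gamma$ and $\Phi(0,y)\ge\max(0,4\xi-6)$ for all $y$.
\end{lemma}

\begin{proof}
For small $\gamma>0$, let $\rho$ be the regularised maximum $M_{\gamma/4}$ of
the functions $-1$, $\log|w_a|^2+\gamma$, $\log|b_j|^2+\gamma$ and
$\xi-1/\gamma$. Then $\rho<0$ on $\Gamma$, and $\{\rho\le\gamma/2\}$ is compact
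in $\Omega$.

For large $q$, one has $q\rho>\phi+1$ on $\{\rho=\gamma/2\}$ and
$q\rho<\phi-1$ on $\Gamma$. One also has $q\rho\ge4\xi$ on the part of the axis
where $\rho>\gamma/2$. Let $\Phi_1$ be $M_{1/4}(\phi,q\rho)$ on
$\{\rho\le\gamma/2\}$ and $q\rho$ elsewhere. This is a smooth psh function of
logarithmic growth on $\C^{\sigma+1}$ with the two required properties.

Let $\Phi_0$ be the sum of the Fubini--Study potentials of the factors. Take
$\Phi=M_{1/4}(\Phi_1,\,p\Phi_0-p')$, with first $p$ and then $p'$ large. Then
$\Phi=\Phi_1$ on $\Gamma$, and $\Phi=p\Phi_0-p'$ outside a compact subset of
$\C^{\sigma+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Suppose that (1) holds on $X=(\PP^1)^{\sigma+1}$ with a constant $C$. Fix an
integer $\delta_0\ge\sigma-1+\delta$. Given $\Gamma$, $\Phi$ as in Lemma
\ref{lem:compact} and $0<\zeta<1$, put $q_a:=w_a^D-\zeta$,
$h_a:=\log(1+|w_a|^{2D})$ and
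\[
 \psi_a:=\log|q_a|^2-h_a-\log2\le0,\qquad
 \vphi:=\Phi+\sum_{a=1}^\sigma\big(\log|q_a|^2+\delta_0h_a\big).
\]
Then $\vphi-\psi$ is smooth, and $\vphi+\sum\beta_a\psi_a$ is psh for
$-1\le\beta_a\le\delta_0$. So \ref{A1}, \ref{A2} and \eqref{eq:box} hold with
$N=\sigma$ and $\eps=1$.

The $\sigma$-lc centres are $D^\sigma$ disjoint projective lines with
coordinate $y$. Let $f$ be the restriction of
$dq_1\wedge\dots\wedge dq_\sigma\wedge dy$ to them. It is holomorphic because
$p\ge2$. As $\zeta\to0$, these lines tend to the axis, where
\[
 \int_\C e^{-\Phi(0,y)}d\lambda\le\tfrac43\pi e^{3/2}.
\]
Hence $\int|f|^2\lcv^\sigma\le C_1D^\sigma$ for small $\zeta$, where $C_1$
depends only on $\sigma$.

Write the extension given by (1) as $A\,dw\wedge dy$, with $A$ entire. For
$\varrho>\zeta^{1/D}$ and every $y$, the residue theorem gives
\begin{equation}\label{eq:res}
 \frac1{(2\pi i)^\sigma}\int_{|w_1|=\dots=|w_\sigma|=\varrho}
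 \frac{A(w,y)\,dw}{q_1\cdots q_\sigma}=D^\sigma .
\end{equation}

Let $\Gamma$ exhaust $\Omega$, and let $\zeta\to0$ fast enough. The weights are
eventually bounded below on each compact subset of
$\Omega\setminus\{w_1\cdots w_\sigma=0\}$. By Cauchy's formula, a subsequence
of the functions $A$ converges locally uniformly on $\Omega$. Denote the limit
again by $A$, and put $c_1(x):=c(x+\sigma\log4)$. Since $h_a\le\log2$ on
$\Omega$, Fatou's lemma gives
\begin{equation}\label{eq:limit}
 \int_\Omega\frac{|A|^2e^{-\phi}\,c_1(t)}{|w_1\cdots w_\sigma|^{2D}}\,d\lambda
 \le2^{\sigma\delta_0}\,C\,C_1D^\sigma .
\end{equation}

On $\Delta^{\sigma+1}$ one has $\phi=0$. By \eqref{eq:slow}, a monomial of
degree less than $D-1$ in some $w_a$ has infinite norm there. Therefore
$A=D^\sigma(w_1\cdots w_\sigma)^{D-1}F$, with $F$ holomorphic on $\Omega$.
Passing to the limit in \eqref{eq:res}, for fixed $y$ and small $\varrho$,
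gives $F(0,y)\equiv1$. Proposition \ref{prop:forced} and \eqref{eq:limit} now
yield
\[
 \frac{\pi^{\sigma+1}\kappa^2}{6e^2}\,c_1(\sigma)\,(m+1)
 \le2^{\sigma\delta_0}\,C\,C_1 .
\]
The right-hand side does not depend on $m$, which is a contradiction for large
$m$.
\end{proof}

\end{document}
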